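# Monotone Threshold Policies Are Age-Optimal for Every Stationary Energy Arrival Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source with a battery of $B$ units sends status updates using harvested energy, and pays a non-decreasing penalty $p$ of the Age of Information. For Poisson energy arrivals, Bacinoglu, Sun, Uysal and Mutlu showed that a monotone threshold policy is optimal, and that the penalty at the full-battery threshold equals the optimal average penalty. We remove the Poisson assumption. For every stationary arrival process of finite rate that satisfies the analogue of their integrability condition, a deterministic stationary threshold policy is optimal. Its thresholds depend on the state of the arrival process and are non-increasing in the battery level. No independence, mixing or ergodicity is required. For continuous $p$, the optimal average penalty equals $\mathbb E[p(\Theta)]$, where $\Theta$ is the time that a fully charged sensor of age zero waits before updating. Thresholds that ignore the arrival state can lose a factor arbitrarily close to $B+1$ in average age, and this factor is tight.

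**Index Terms:** Age of information; energy harvesting; finite battery; threshold policy; stationary point process.

## I. Introduction

The Age of Information (AoI) at time $t$ is $\Delta(t)=t-G(t)$, where $G(t)$ is the generation time of the freshest update at the receiver [2]. Evenly spaced updates keep the age low. A sensor that runs on harvested energy cannot always space them evenly: spending early risks an outage, and saving risks an overflow.

For Poisson arrivals this tradeoff is resolved in [1]. There are constants $\tau_1\ge\dots\ge\tau_B$ such that it is optimal to update when the age reaches the threshold of the current battery level, and $p(\tau_B)$ is the optimal average penalty. The proof relies on memorylessness. Ambient energy, however, is often bursty, periodic or correlated over long periods. The arrival history then predicts future energy, and the system need not regenerate. We show that the structure found in [1] survives.

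### A. Contributions

- We solve the average-cost optimality equation for every stationary arrival process (Theorem 1). The only hypothesis is an integrability condition which, for Poisson arrivals, is exactly that of [1]. For penalties such as powers of the age, it is necessary for a finite optimum.
- We prove that one monotone threshold policy is optimal from every initial age and battery level (Theorem 2).
- We extend the identity $p(\tau_B)=\bar p^*$ to all these processes (Theorem 3).
- We find the exact worst-case loss, $B+1$, of thresholds that depend on the battery level alone (Theorem 4).

### B. Paper Organization

Section II reviews earlier work and Section III sets up the model. Section IV states the results, Section V solves an example, and Section VI concludes. The main proofs are in the Appendix.

## II. Related Work

Threshold policies for a unit battery were obtained in [3], [4]. Arbitrary finite batteries were treated in [5] for the average age and in [1] for general penalties. Erasures were added in [6] for a unit battery. All of these works assume Poisson arrival times.

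The closest result with correlated energy that we know is [7]. It treats slotted time, a finite Markov harvesting chain and a capped age, and proves that an optimal policy has thresholds in the age. That theorem does not order the thresholds by battery level, and its proof uses the finiteness of the state space. It also allows channel errors, which we do not.

Several of our tools are adapted from elsewhere. Lemma 1 is an exchange argument of the kind used for submodular and multimodular costs [8], [9]. Iterating a Bellman operator from a critical subsolution is a device of weak KAM theory; see [10] for stationary media. Theorem 3 is proved by an envelope argument, and is in the spirit of the representation of a process through optimal stopping thresholds in [11].

## III. System Model

Energy arrives at times $\dots<S_0\le 0<S_1<\dots$. Arrival $n$ brings $K_n\in\{1,2,\dots\}$ units and ends a *gap* of length $T_n=S_n-S_{n-1}$. At this arrival the sensor observes a state $X_n$ in a standard Borel space $\mathsf X$.

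**Definition 1.** A *stationary arrival process* is given by a law $\mathbb P^0$, with $S_0=0$, under which:

- the two-sided sequence $(T_n,K_n,X_n)$ is stationary, and $1/\lambda:=\mathbb E^0T_1<\infty$;
- given all triples up to index $n$, the law of the next triple depends only on $X_n$.

The second condition is no restriction, since $X_n$ may be the whole past. One may also take the conditional law of the future arrivals given the past. For renewal arrivals $\mathsf X$ is a single point. We write $\nu$ for the law of $X_0$ under $\mathbb P^0$, and $\mathbb E_x$ for expectation given $X_0=x$. Statements about $x$ hold $\nu$-almost everywhere.

The system runs under the time-stationary law $\mathbb P$. It is obtained by weighting $\mathbb P^0$ by $\lambda T_1$ and placing the time origin uniformly in the first gap. Let $\omega_n$ be the sequence of triples as seen from arrival $n$. Campbell's formula [12] states that, for $\phi\ge0$,
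$$\mathbb E\sum_n\phi(S_n,\omega_n)=\lambda\int_{\mathbb R}\mathbb E^0\phi(s,\omega_0)\,ds. \tag{1}$$

The battery holds at most $B$ units, and any excess is lost. An update uses one unit and resets the age to zero. The initial level and age are arbitrary constants, and the sensor knows $(X_0,S_0)$ at time $0$. Let $Y_n$ be the pair (level, age) just after arrival $n$ is stored. Then $Y_n\in\mathsf Y:=\{1,\dots,B\}\times[0,\infty)$.

If arrival times are predictable, the sensor may want to update just ahead of one. We therefore split each elapsed time $t$ within a gap into two *instants*, $t^-<t^+$, which precede and follow a possible arrival at $t$. Let
$$\mathbb S=\{t^-:0<t\le\infty\}\cup\{t^+:0\le t<\infty\},\qquad |t^\pm|=t.$$
Write $r\prec T$ if $r\le T^-$. In the order topology, $\mathbb S$ is compact and first countable. For each $T$, the maps $r\mapsto|r|\wedge T$ and $r\mapsto\mathbf 1\{r\prec T\}$ are continuous. The splitting has no effect when the conditional law of the next gap has no atoms, as in [1].

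**Definition 2.** A *schedule* for level $\ell$ from instant $r$ is a tuple $r\le z_1\le\dots\le z_\ell$ in $\mathbb S$. If the gap has length $T$, updates are sent at those $z_i$ with $z_i\prec T$. An *online policy* chooses a schedule at time $0$ and at each arrival, as a measurable function of the history and of independent randomness.

This includes all energy-causal policies whose update times are stopping times. Indeed, between two arrivals, such a stopping time agrees with a time determined at the earlier one [13, App. A2].

**Definition 3.** An *age-penalty function* is a non-decreasing $p:[0,\infty)\to[0,\infty)$ such that
$$\int_0^\infty p(t)\,\mathbb P^0(T_1>\alpha t)\,dt<\infty\quad\text{for all }\alpha>0. \tag{2}$$

For Poisson arrivals, (2) is the condition $\int_0^\infty p(t)e^{-\alpha t}dt<\infty$ of [1]. Put $\Phi(a)=\int_0^ap$. Then (2) says that $\mathbb E^0\Phi(cT_1)<\infty$ for all $c>0$. Since $a+S_n\le(n+1)\max(a,T_1,\dots,T_n)$, it gives $\mathbb E^0\Phi(a+S_n)<\infty$ for all $a$ and $n$.

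The problem is to attain
$$\bar p^*=\inf_\pi\bar p_\pi,\qquad \bar p_\pi=\limsup_{t\to\infty}\frac1t\,\mathbb E\int_0^tp(\Delta(u))\,du,$$
over online policies $\pi$.

Each gap is cut into at most $B+1$ pieces by the updates. Hence (1) gives $\bar p_\pi\ge\lambda\mathbb E^0\Phi(T_1/(B+1))$. If $p(2a)\le c(1+p(a))$ for some $c$, this bound is infinite whenever (2) fails. For such penalties, (2) excludes only the case in which every policy has infinite cost.

## IV. Main Results

We begin with the problem on a single gap. Let $V(x,y)$ be a terminal cost on $\mathsf X\times\mathsf Y$. A sensor is in state $y=(\ell,a)$, $0\le\ell\le B$, at a finite instant $r$, and uses schedule $z$. Define
$$J_V(x,r,y,z)=\mathbb E_x\Big[\mathbf 1\{r\prec T_1\}\Big(\int_{|r|}^{T_1}p(\Delta(u))\,du+V(X_1,Y_1)\Big)\Big],$$
$$U_V(x,r,y)=\inf_zJ_V(x,r,y,z),\qquad \mathcal LV(x,y)=U_V(x,0^+,y).$$

**Definition 4.** Let $\mathcal C$ be the set of Borel functions $V$ such that $\|V\|(x):=\sup_y|V(x,y)|$ is $\nu$-integrable and, suppressing $x$:

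- **(C1)** $V(\ell,\cdot)$ is non-decreasing and right-continuous, and $V(\ell+1,a)\le V(\ell,0)$.
- **(C2)** $V(\ell,a)-V(\ell+1,a)\le V(k,b)-V(k+1,b)$ whenever $k<\ell$, or $k=\ell$ and $a\le b$.

Condition (C2) says that an extra unit is worth more at a lower level and, at equal levels, at a higher age.

**Theorem 1.** *There exist $V\in\mathcal C$, continuous in the age, and $f\in L^1(\nu)$ such that*
$$V(x,y)+f(x)=\mathcal LV(x,y)\quad\text{for all }y\in\mathsf Y. \tag{3}$$

*Proof.* See Appendix B. ∎

The usual optimality equation has $\bar p^*\,\mathbb E_xT_1$ in place of $f(x)$. Allowing a general $f$ is what lets us avoid recurrence assumptions on $(X_n)$.

Fix such a pair $(V,f)$. With $\inf\emptyset=\infty$, define
$$\tau_\ell(x,r)=\inf\{a\ge0:\ U_V(x,r,\ell,a)=U_V(x,r,\ell-1,0)\}. \tag{4}$$
Let $\pi^*$ be the following policy. In the gap after arrival $n$, at level $\ell\ge1$, it updates at the first instant $r$ at which the age is at least $\tau_\ell(X_n,r)$.

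**Theorem 2.** *The policy $\pi^*$ is well defined, and*
$$\tau_1(x,r)\ge\tau_2(x,r)\ge\dots\ge\tau_B(x,r).$$
*From every initial level and age it is optimal among all online policies, and $\bar p^*=\lambda\,\mathbb E^0f(X_0)$.*

*Proof.* See Appendix C. ∎

Next, place a sensor in state $(B,0)$ at time $t$, after any arrival at $t$, and let it follow $\pi^*$. Let $\Theta(t)\in[0,\infty]$ be the time until its first update. This is a stationary process, and it depends only on the threshold $\tau_B$. Write $p(a\pm)$ for one-sided limits, with $p(0-)=p(0)$ and $p(\infty\pm)=\sup p$.

**Theorem 3.** *We have*
$$\mathbb E\,p(\Theta(0)-)\le\bar p^*\le\mathbb E\,p(\Theta(0)+).$$
*In particular, $\bar p^*=\mathbb E\,p(\Theta(0))$ if $p$ is continuous.*

*Proof.* See Appendix D. ∎

**Corollary 1.** *For renewal arrivals, the optimal thresholds depend only on the battery level and on the time since the last arrival. For Poisson arrivals they are constants, and $p(\tau_B-)\le\bar p^*\le p(\tau_B+)$.*

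*Proof.* Take $\mathsf X$ to be a point. In the Poisson case $U_V(r,y)=e^{-\lambda|r|}U_V(0^+,y)$. So (4) does not depend on $r$, and $\Theta\equiv\tau_B$. ∎

This recovers Theorems 1–3 of [1]. For discontinuous $p$, the identity there must be read with one-sided limits. For example, $p(a)=\lfloor a\rfloor$ gives $0<\bar p^*<1$ when $\lambda$ is large.

### A. Average Age Case

Call a policy *battery-only* if it uses constant thresholds $\tau_1,\dots,\tau_B$, as in [1]. The dependence on $(x,r)$ in Theorem 2 cannot be dropped.

**Theorem 4.** *Let $p(a)=a$. The supremum, over stationary arrival processes satisfying (2), of*
$$\frac{\inf\{\bar p_\pi:\pi\text{ battery-only}\}}{\bar p^*}$$
*equals $B+1$. This remains true if every arrival brings one unit.*

*Proof.* See Appendix E. ∎

## V. An Example

Let $B=1$, $T_n\equiv1$ and $p(a)=a$. Take $V(1,a)=-\frac12\max(1-a,0)^2$ and $f=\frac12$. From age $a$ at elapsed time $t$, updating at $u\in[t,1]$ costs
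$$\tfrac12\big[(a+u-t)^2-a^2\big]+\tfrac12-u,$$
and not updating is worse than updating at $1^-$. The minimum is at $u=\min\{1,\,t+\max(1-a,0)\}$, and setting $t=0$ verifies (3).

The threshold is $1$ before the instant $1^-$, and $0$ at that instant. So $\Theta(0)$ is uniform on $(0,1)$, and $\mathbb E\Theta(0)=\frac12=\bar p^*$. The time average of the threshold is $1$. Thus, beyond the Poisson case, the identity holds for the waiting time and can fail for the threshold itself.

## VI. Conclusion

Monotone threshold policies are optimal for every stationary energy arrival process, and the waiting time of a fully charged sensor determines the optimal penalty. Memorylessness serves only to make the thresholds constant. Our construction is an existence proof and does not give an algorithm for general $\mathsf X$. Transmission delays, erasures, and side information received between arrivals are not covered.

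## Appendix

### A. Useful Results for a Single Gap

The set $\mathcal C$ is convex. The operator $\mathcal L$ is monotone and concave, being an infimum of monotone affine maps. For $V\in\mathcal C$, put
$$D_V(x)=\sup_yV(x,y)-\inf_yV(x,y)=\sup_aV(x,1,a)-V(x,B,0).$$

For a fixed gap length, the running cost and the final age are continuous in $z$, and the number of updates is locally constant. The integrand of $J_V$ is dominated by $\Phi(a+T_1)+\|V\|(X_1)$. Hence, for $V\in\mathcal C$, the function $J_V$ is upper semicontinuous in $z$. It is continuous in $z$ if $V$ is continuous in the age. The infimum may therefore be restricted to the dense set of *rational* schedules, $z_i=\max(r,q_i^+)$ with $q_i$ rational. In particular $U_V$ is Borel.

Suppose $V$ is non-decreasing in the age and $\|V\|$ is integrable. Using the same schedule from two ages $a\le b$ gives
$$\begin{aligned}\mathcal LV(x,\ell,b)-\mathcal LV(x,\ell,a)\le\mathbb E_x\Big[&\int_0^{T_1}\big(p(b+u)-p(a+u)\big)du\\&+\max_{k\ge\ell}\big(V(X_1,k,b+T_1)-V(X_1,k,a+T_1)\big)\Big],\end{aligned}\tag{5}$$
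because the two sensors coincide after their first update.

**Lemma 1.** *If $V\in\mathcal C$, then $U=U_V(x,r,\cdot)$ satisfies (C1) and (C2) on the levels $0,\dots,B$. Moreover, $\mathcal LV\in\mathcal C$.*

*Proof.* For each $z$, the cost $J_V$ is non-decreasing and right-continuous in $a$. An infimum of such functions has the same two properties. Choosing $z_1=r$ gives $U(\ell+1,a)\le U(\ell,0)$. For $\ell\ge1$, updating at once shows that
$$-\mathbb E_x\|V\|(X_1)\le\mathcal LV(x,\ell,a)\le\mathbb E_x\big[\Phi(T_1)+\|V\|(X_1)\big],$$
so $\|\mathcal LV\|$ is integrable.

For (C2), let $k<\ell$, or $k=\ell$ and $a\le b$. We must show that
$$U(\ell,a)+U(k+1,b)\le U(\ell+1,a)+U(k,b).$$
Give arbitrary schedules to sensor $1$, starting at $(\ell+1,a)$, and to sensor $2$, starting at $(k,b)$. We construct schedules for sensor $1'$, starting at $(\ell,a)$, and for sensor $2'$, starting at $(k+1,b)$.

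Run through the scheduled updates in order, taking simultaneous ones one at a time. At first $1'$ copies $1$, and $2'$ copies $2$. Let $d$ be the level of $1$ minus the level of $2$. Initially,

> (I) either $d\ge2$, or $d=1$ and the age of $1$ is at most the age of $2$.

Property (I) is preserved by the passage of time and by updates of $2$. It is also preserved by an update of $1$ made when $d\ge2$, and $1'$ has the energy to copy such an update.

Suppose that $1$ is about to update when $d=1$. The states of $1,2,1',2'$ are then
$$(j+1,\alpha),\quad(j,\beta),\quad(j,\alpha),\quad(j+1,\beta),\qquad\alpha\le\beta.$$
Let $2'$ send this update in place of $1'$. Now $2'$ has the state of $1$, while $1'$ has the level of $2$ and no larger age. From this *switch* on, $2'$ copies $1$ and $1'$ copies $2$. The construction depends only on the two given schedules, so it defines two valid schedules.

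If the gap ends after the switch, the primed pair pays no more in total, because $p$ and $V$ are non-decreasing in the age.

Otherwise the total running costs are equal. Just before the arrival, sensors $1$ and $2$ have states $(j+d,\alpha)$ and $(j,\beta)$ satisfying (I). Put $\hat V(i,\cdot)=V(X_1,\min(i+K_1,B),\cdot)$. It remains to check that
$$\hat V(j+d-1,\alpha)-\hat V(j+d,\alpha)\le\hat V(j,\beta)-\hat V(j+1,\beta).$$
If $j+d-1+K_1\ge B$, the left side is zero and the right side is non-negative by (C1). If not, no level is truncated, and the inequality is (C2). Take expectations and then infima. ∎

**Lemma 2.** *If $V_j\in\mathcal C$, $V_j\uparrow W$ and $\|W\|$ is integrable, then $\mathcal LV_j\uparrow\mathcal LW$.*

*Proof.* Clearly $\lim_j\mathcal LV_j\le\mathcal LW$. Fix $(x,y)$, and choose $z^j$ with $J_{V_j}(z^j)\le\mathcal LV_j+1/j$. Pass to a subsequence along which every coordinate of $z^j$ is monotone, and let $z$ be the limit. The coordinatewise maximum $w^m=z\vee z^m$ is a schedule. It satisfies $w^m\ge z^j$ for $j\ge m$, and $w^m\to z$.

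Let $A_m$ be the event that, for every $i$, $z_i^m\prec T_1$ if and only if $z_i\prec T_1$. Its probability tends to one. On $A_m$, the schedules $w^m$ and $z^j$, $j\ge m$, send the same number of updates, and $w^m$ ends with no larger age. So on $A_m$,
$$\liminf_jV_j(X_1,Y_1(z^j))\ge W(X_1,Y_1(w^m)).$$
The expected running costs of $z^j$ and of $w^m$ both converge to that of $z$. All terminal costs are dominated by $(\|V_1\|+\|W\|)(X_1)$. Fatou's lemma now gives $\lim_j\mathcal LV_j\ge J_W(w^m)-o(1)\ge\mathcal LW-o(1)$ as $m\to\infty$. ∎

**Lemma 3.** *Let $V\in\mathcal C$ be continuous in the age. The thresholds (4) are Borel and non-increasing in $\ell$. From any $(x,r,y)$, the threshold rule produces a schedule that attains $U_V(x,r,y)$ and is Borel in $(x,r,y)$.*

*Proof.* Suppress $x$ and $V$. By (C1) for $U$,
$$a\ge\tau_\ell(r)\iff U(r,\ell,a)=U(r,\ell-1,0),$$
so the thresholds are Borel. By (C1) and (C2),
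$$0\le U(r,\ell,0)-U(r,\ell+1,a)\le U(r,\ell-1,0)-U(r,\ell,a).$$
Hence $a\ge\tau_\ell(r)$ implies $a\ge\tau_{\ell+1}(r)$.

Let $\ell\ge1$. By continuity and compactness, the optimal schedules form a non-empty compact set. Let $\zeta^*$ be the least first coordinate in this set.

For a finite $\zeta\ge r$, let $A(\zeta)$ be the expected cost of staying silent until $\zeta$, including the terminal cost if the gap ends first. The least costs subject to $z_1\ge\zeta$ and to $z_1=\zeta$ are, respectively,
$$A(\zeta)+U(\zeta,\ell,a+|\zeta|-|r|)\qquad\text{and}\qquad A(\zeta)+U(\zeta,\ell-1,0).$$
For $\zeta\le\zeta^*$, the first is the optimal cost, and the second is optimal only at $\zeta=\zeta^*$. So the threshold is first reached exactly at $\zeta^*$, or never if $\zeta^*=\infty^-$. Induction on $\ell$ proves optimality.

Finally, let $q$ be rational with $q^+\ge r$. Then $\zeta^*\le q^+$ if and only if the infimum over rational schedules with $z_1\le q^+$ is optimal. So $|\zeta^*|$ is Borel. Testing the threshold at $|\zeta^*|^-$ determines which of the two instants is $\zeta^*$. ∎

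### B. The Proof of Theorem 1

Call $(V,f)\in\mathcal C\times L^1(\nu)$ a *subsolution* if $V+f\le\mathcal LV$. The pair $(0,0)$ is one. By concavity of $\mathcal L$, subsolutions form a convex set. We abbreviate $\mathbb E^0f(X_0)$ to $\mathbb E^0f$, and set
$$\gamma=\sup\{\mathbb E^0f:(V,f)\text{ is a subsolution}\}\ge0.$$

Let $u(x)=\sup_yV(x,y)$. Replacing $(V,f)$ by $(V-u,\ f+u-\mathbb E_xu(X_1))$ preserves the subsolution property, equation (3), the mean of $f$, the oscillation $D_V$ and the thresholds. We call the new pair *normalized*. It satisfies $-D_V\le V\le0$ and $\sup_yV=0$. Updating at once then shows that
$$f(x)\le\mathbb E_x\Phi(T_1). \tag{6}$$
In particular $\gamma<\infty$.

**Step 1: a uniform bound.** Let $(V,f)$ be a subsolution with $\mathbb E^0f\ge0$, and put $W=\mathcal LV-f$. Then $W\ge V$, so $(W,f)$ is a subsolution by Lemma 1 and monotonicity. We claim that
$$\mathbb E^0D_W\le c_0:=\mathbb E^0\big[\Phi(S_B)+\Phi(S_2)+2\Phi(T_1)\big]. \tag{7}$$

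Put $h^V_\ell(x)=\sup_aV(x,\ell,a)$. A sensor at level $1$ that updates at once and then stays silent has a full battery at arrival $B$. Apply the subsolution inequality $B$ times along this policy, and use stationarity and $\mathbb E^0f\ge0$. This gives
$$\mathbb E^0h_1^V\le\mathbb E^0\Phi(S_B)+\mathbb E^0h_B^V. \tag{8}$$
A sensor at level $B$ that sends one update immediately, and no other in the gap, reaches $(B,T_1)$. Hence
$$\mathbb E^0h_B^V\le\mathbb E^0\Phi(T_1)+\mathbb E^0V(X_1,B,T_1). \tag{9}$$
Both bounds hold for $W$ as well. By (5),
$$W(x,B,b)-W(x,B,0)\le\mathbb E_x\big[\Phi(b+T_1)+h_B^V(X_1)-V(X_1,B,T_1)\big].$$
Substitute $(x,b)=(X_0,T_0)$ and average. Using (9) for $V$ and stationarity,
$$\mathbb E^0W(X_1,B,T_1)-\mathbb E^0W(X_0,B,0)\le\mathbb E^0\Phi(S_2)+\mathbb E^0\Phi(T_1).$$
Adding (8) and (9) for $W$ proves (7).

**Step 2: the supremum $\gamma$ is attained.** By Step 1, there are normalized subsolutions $(V_j,f_j)$ with $0\le\mathbb E^0f_j\to\gamma$ and $\mathbb E^0D_{V_j}\le c_0$. By (6), the $f_j$ are bounded in $L^1$.

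Komlós' theorem [14] states that an $L^1$-bounded sequence on a probability space has a subsequence whose Cesàro means converge almost everywhere to an integrable function. Apply it on countably many copies of $\mathsf X$: one for $f_j$, and one for each $V_j(\cdot,\ell,q)$ with $q\ge0$ rational.

After replacing the sequence by these means, we have subsolutions with $V_j\le0$, with $\mathbb E^0f_j\to\gamma$, and satisfying (6). Moreover $f_j\to f$ and $V_j(\cdot,\ell,q)\to v(\cdot,\ell,q)$ almost everywhere, with integrable limits. Define
$$V(x,\ell,a)=\inf\{v(x,\ell,q):q>a,\ q\text{ rational}\}.$$
Conditions (C1) and (C2) pass to the limit, and $v(x,B,0)\le V\le0$. So $V\in\mathcal C$. Also $\limsup_jV_j\le V$ at every age.

By the reverse Fatou lemma and (6), $\mathbb E^0f\ge\gamma$. By the same lemma and $V_j\le0$, every schedule $z$ satisfies
$$v(x,\ell,q)+f(x)\le J_V(x,0^+,(\ell,q),z).$$
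Letting $q\downarrow a$ shows that $(V,f)$ is a subsolution. Thus $\mathbb E^0f=\gamma$.

**Step 3: monotone iteration.** With this pair, set $V_0=V$ and $V_{n+1}=\mathcal LV_n-f$. The sequence is increasing, and each $(V_n,f)$ is a subsolution. By (7), $\mathbb E^0D_{V_n}\le c_0$ for $n\ge1$. Let
$$\varepsilon_n(x)=\inf_y\,(V_n-V_0)(x,y)\ge0,\qquad \bar V=\frac1n\sum_{i<n}V_i.$$
The function $\varepsilon_n$ is integrable, and it is measurable by right-continuity. By concavity,
$$\mathcal L\bar V\ge\frac1n\sum_{i<n}(V_{i+1}+f)\ge\bar V+f+\frac{\varepsilon_n}{n}.$$
So $(\bar V,f+\varepsilon_n/n)$ is a subsolution, and the definition of $\gamma$ forces $\varepsilon_n=0$ almost everywhere. Consequently
$$\sup_yV_n\le\sup_yV_0+D_{V_n}.$$
The left side increases with $n$ and has bounded mean. By monotone convergence, $W=\lim_nV_n$ has integrable $\|W\|$. Lemma 2 gives $W+f=\mathcal LW$.

**Step 4: continuity.** Put $\rho(x,s)=\max_\ell\,[\sup_aW(x,\ell,a)-W(x,\ell,s)]$. Then $\rho\le D_W$, and $\rho(x,s)\downarrow0$ as $s\to\infty$. For every $s$,
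$$\mathbb E^0\rho(X_n,S_n)\le\mathbb E^0\rho(X_0,s)+\mathbb E^0\big[D_W(X_n)\mathbf 1\{S_n<s\}\big].$$
The variables $D_W(X_n)$ are identically distributed and integrable, and $S_n\to\infty$ almost surely. Letting $n\to\infty$ and then $s\to\infty$ gives
$$\mathbb E^0\rho(X_n,S_n)\to0. \tag{10}$$

Iterating (5) $n$ times yields, for $a\le b$,
$$0\le W(x,\ell,b)-W(x,\ell,a)\le\mathbb E_x\big[\Phi(b+S_n)-\Phi(a+S_n)+\rho(X_n,S_n)\big].$$
Since $\Phi$ is continuous, every jump of $W(x,\ell,\cdot)$ is at most $\inf_n\mathbb E_x\rho(X_n,S_n)$. By (10), this is zero for almost every $x$. So $W$ is continuous in the age. The inequalities in (C1) and (C2) pass to the limit, so $W\in\mathcal C$, and $(W,f)$ solves (3). ∎

### C. The Proof of Theorem 2

Lemma 3 shows that $\pi^*$ is well defined and that its thresholds are monotone. Normalize $(V,f)$ and put $g=\lambda\mathbb E^0f$.

Fix $t>0$, and let $N=\min\{n\ge1:S_n\ge t\}$. Suppose $\xi_n\ge0$ is a fixed function of $(T_n,X_n)$ with $\mathbb E^0\xi_1<\infty$. By (1) and dominated convergence,
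$$\mathbb E[\mathbf 1\{S_1<t\}\xi_1]=\mathbb E[\mathbf 1\{S_1<t\}\xi_N]=\lambda\mathbb E^0[(t\wedge T_1)\xi_1]=o(t). \tag{11}$$

For $n\ge1$, let $\mathcal F_n$ be the history at arrival $n$, including the schedule chosen there. Under $\mathbb P$, the next triple has the same conditional law as under $\mathbb P^0$. So (3) gives, for any online policy,
$$\mathbb E\Big[\int_{S_n}^{S_{n+1}}p(\Delta)+V(X_{n+1},Y_{n+1})\,\Big|\,\mathcal F_n\Big]\ge V(X_n,Y_n)+f(X_n).$$
By Lemma 3, equality holds for $\pi^*$.

Multiply by $\mathbf 1\{S_n<t\}$, sum over $n\ge1$ and take expectations. By (1), the terms in $f$ and $V$ are absolutely summable in expectation, and those in $f$ contribute $gt$. The terms in $V$ telescope. What remains of them is $o(t)$, by (11) with $\xi_n=D_V(X_n)$. Therefore
$$\mathbb E\int_{S_1}^{S_N}p(\Delta)\ge gt+o(t),\quad\text{with equality for }\pi^*, \tag{12}$$
where the error term is bounded uniformly over policies.

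*Upper bound.* Let $a_0$ be the initial age. The expected cost on $[0,S_1\wedge t]$ is at most $\int_0^tp(a_0+u)\,\mathbb P(S_1>u)\,du$. The integrand equals
$$\lambda\,p(a_0+u)\,\mathbb E^0\max(T_1-u,0)\le\lambda\,\mathbb E^0\big[\mathbf 1\{T_1>u\}\Phi(a_0+T_1)\big],$$
which tends to zero. So this cost is $o(t)$, and (12) gives $\bar p_{\pi^*}\le g$.

*Lower bound.* Given any online policy, modify it to spend all its remaining energy at time $t$. This is again an online policy, with the same cost on $[0,t]$. On $\{S_1<t\}$, the gap containing $t$ began with a non-empty battery. So the modified policy has updated in that gap by time $t$, and its cost on $[t,S_N]$ is at most $\Phi(T_N)$. By (12), and by (11) with $\xi_n=\Phi(T_n)$,
$$\mathbb E\int_0^tp(\Delta)\ge gt-o(t).$$
Hence $\bar p^*=\bar p_{\pi^*}=g$. ∎

Forbidding the instants $t^-$ does not change $\bar p^*$. Choosing in each gap a rational schedule within $\varepsilon$ of the optimum gives, by the same argument, average penalty at most $g+\lambda\varepsilon$.

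### D. The Proof of Theorem 3

We may assume $p(0)=0$. Indeed, subtracting $p(0)$ from $p$ and $p(0)\mathbb E_xT_1$ from $f$ leaves $V$ and the thresholds unchanged.

Put $Z(t)=t+\Theta(t)$. This function is non-decreasing. To see this, compare two sensors placed in state $(B,0)$ at different times. Until one of them updates, both are full and the earlier one is older, so the earlier one reaches the threshold no later.

Work under $\mathbb P^0$, and fix $x$ and $n\ge2$. For $t\in[0,\infty]$, place a sensor in state $(B,0)$ at time $\sigma_t=t\wedge T_1$, after any arrival at that time. Define
$$\Psi(t)=\min_\pi\ \mathbb E_x\Big[\int_{\sigma_t}^{S_n}p(\Delta)+V(X_n,Y_n)-\sum_{i=1}^{n-1}f(X_i)\Big].$$
By (3) and Lemma 3, the policy $\pi^*$ attains this minimum. Also $\Psi(0)=V(x,B,0)+f(x)$ and $\Psi(\infty)=\mathbb E_xV(X_1,B,0)$. Averaging over $x$ gives
$$\mathbb E^0[\Psi(0)-\Psi(\infty)]=\mathbb E^0f. \tag{13}$$

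Let $t<t'$, $\sigma=\sigma_t$ and $\sigma'=\sigma_{t'}$. Write $Z_n(s)=Z(s)\wedge S_n$. We compare the two sensors in both directions.

First, the earlier sensor can stay silent until $\sigma'$ and then copy the optimal later sensor. Its extra running cost is $\Phi(Z_n(\sigma')-\sigma)-\Phi(Z_n(\sigma')-\sigma')$. The final states differ only if neither sensor updates. Hence
$$\Psi(t)-\Psi(t')\le\mathbb E_x\Big[\int_\sigma^{\sigma'}p(Z_n(\sigma')-u)\,du+V(X_n,B,S_n-\sigma)-V(X_n,B,S_n-\sigma')\Big]. \tag{14}$$

Second, the later sensor can copy every update that the optimal earlier sensor sends after the later one is placed. Its level is never lower and its age is never higher. Extend $p$ and $\Phi$ by zero to negative arguments. Up to time $Z_n(\sigma)$, the later sensor saves $\Phi(Z_n(\sigma)-\sigma)-\Phi(Z_n(\sigma)-\sigma')$. Hence
$$\Psi(t)-\Psi(t')\ge\mathbb E_x\int_\sigma^{\sigma'}p(Z_n(\sigma)-u)\,du. \tag{15}$$

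Sum (14) and (15) over the partition $0,\frac1m,\frac2m,\dots,m,\infty$, and average over $x$. The terms in $V$ telescope to
$$V(X_n,B,S_n)-V(X_n,B,S_n-T_1)\le\rho(X_n,S_n-T_1),$$
with $\rho$ defined from $V$ as in Step 4 of Appendix B.

Now let $m\to\infty$. The integrands are dominated by $p(S_n-u)$, whose integral over $[0,T_1]$ is at most $\Phi(S_n)$. The monotone function $Z$ is continuous at all but countably many $u$. Fatou's lemma in both directions, together with (13), gives
$$\mathbb E^0\!\int_0^{T_1}\!p\big((Z_n(u)-u)-\big)\,du\ \le\ \mathbb E^0f\ \le\ \mathbb E^0\!\int_0^{T_1}\!p(\Theta(u)+)\,du+\mathbb E^0\rho(X_n,S_n-T_1).$$

Let $n\to\infty$. The left side increases to $\mathbb E^0\int_0^{T_1}p(\Theta(u)-)\,du$. The last term tends to zero by stationarity and (10). Multiply by $\lambda$. By Theorem 2 and the definition of $\mathbb P$, this is the claim. ∎

### E. The Proof of Theorem 4

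The policy with all thresholds zero updates at every arrival, so its average age is $\lambda\mathbb E^0T_1^2/2$. Under any policy, a gap of length $T$ is cut into at most $B+1$ pieces and costs at least $T^2/(2(B+1))$. By (1), the ratio is at most $B+1$.

For the converse, fix integers $M>B$ and $R>B+1$. Consider a periodic process with uniformly random phase, and let $X_n$ be the position in the period. For each $j=1,\dots,M$, one period contains $R^{2(M-j)}$ blocks of length $R^j$. Each block has unit arrivals at the offsets $i/(B+1)$, $i=0,\dots,B$, and no others.

In a block of length $L$, a sensor can update at the offsets $iL/(B+1)$, $i=0,\dots,B$. The first arrival pays for the first update, and the other $B$ arrivals fill the battery before the second. The cost per period is then
$$\frac{MR^{2M}}{2(B+1)}.$$

Now take any battery-only policy. At least $M-B$ of the intervals $(R^{j-1},R^j]$ contain none of its thresholds. Fix such a $j$ and put $L=R^j$. Consider the last gap of a block of length $L$. Its length lies between $L-1$ and $L$, and the updates cut it into at most $B+1$ pieces.

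A piece ended by a threshold at most $L/R$ has length at most $L/R$. A piece ended by a threshold above $L$ must be the first piece, since the others start at age zero. Let $s$ be the length of such a piece, with $s=0$ if there is none. Its final age exceeds $L$, so it costs at least $sL-s^2/2$.

Put $L'=L(1-(B+1)/R)$. The last piece has length at least $L-1-BL/R-s\ge L'-s$. If $s\le L'$, the gap costs at least
$$sL-\frac{s^2}2+\frac{(L'-s)^2}2\ge\frac{L'^2}2.$$
If $s>L'$, it costs at least $sL-s^2/2\ge s^2/2\ge L'^2/2$.

Summing over these blocks, the ratio in the theorem is at least
$$(B+1)\Big(1-\frac BM\Big)\Big(1-\frac{B+1}R\Big)^2,$$
which tends to $B+1$ as $M,R\to\infty$. ∎
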